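\documentclass{amsart}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The oscillation theorem for Wronskians]{A short proof of the oscillation theorem for Wronskians of eigenfunctions of Schr\"odinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ferrero and G\'omez-Ullate showed that, under a non-degeneracy condition, the number of zeros of a Wronskian of Schr\"odinger eigenfunctions is the alternating sum of the associated partition. We give a short proof with no case analysis. A quotient of four Wronskians is increasing because its derivative is a sum of squares, and so its zeros and poles alternate. The same quotient yields a formula that needs no non-degeneracy condition, and that covers even potentials and the Hermite, Laguerre and Jacobi polynomials.
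\end{abstract}
\maketitle

\section{Introduction and main results}

Let $-\infty\le a<b\le\infty$, and let
\begin{equation}\label{eq:H}
H[\varphi]=-\varphi''+V(x)\varphi,\qquad x\in(a,b),
\end{equation}
be a self-adjoint Hamiltonian with separated boundary conditions, such as $\varphi(a)=\varphi(b)=0$. The potential is real and smooth in $(a,b)$, and it may be singular at the endpoints. As in \cite{GG}, the spectrum consists of simple eigenvalues $E_0<E_1<\cdots$, with real square integrable eigenfunctions $\varphi_0,\varphi_1,\dots$. Apart from the differential equation, we use two standard facts, both of which are also used in \cite{GG}:
\begin{enumerate}
\item[(S1)] $\varphi_n$ has exactly $n$ zeros in $(a,b)$, all simple;
\item[(S2)] $\Wr[\varphi_j,\varphi_k]=\varphi_j\varphi_k'-\varphi_j'\varphi_k$ tends to $0$ at $a$ and at $b$.
\end{enumerate}
The first is Sturm's oscillation theorem. For the second, take a smooth $\chi$ equal to $1$ near one endpoint and to $0$ near the other. Then $\chi\varphi_j$ lies in the domain of $H$, and by Green's formula the limit at the former endpoint is, up to sign, $\langle H[\chi\varphi_j],\varphi_k\rangle-\langle\chi\varphi_j,H[\varphi_k]\rangle=0$.

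For a sequence $K=(k_1,\dots,k_\ell)$ of integers with $0\le k_1<\dots<k_\ell$, put
\[
W_K=\Wr[\varphi_{k_1},\dots,\varphi_{k_\ell}],\qquad W_\emptyset=1.
\]
The zeros of $W_K$ are the singularities of the potential $V-2(\log|W_K|)''$ produced by iterated Darboux transformations \cite{Crum}. Krein \cite{Krein} found a sufficient condition for there to be none, and Adler \cite{Adler} gave the complete answer.

\begin{thm}[Krein and Adler]\label{thm:Adler}
$W_K$ has no zeros in $(a,b)$ if and only if every maximal block of consecutive integers in $K$ that does not contain $0$ has even length.
\end{thm}

Zeros of Wronskians of consecutive orthogonal polynomials were counted by Karlin and Szeg\H{o} \cite{KS}. Those of Wronskians of two solutions of a Sturm--Liouville equation were counted by Gesztesy, Simon and Teschl \cite{GST}. The count for an arbitrary $K$ is due to Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG}. To state it, associate with $K$ the partition $\lambda_i=k_i-i+1$ and the number
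\begin{equation}\label{eq:N}
N_K=\sum_{i=1}^\ell(-1)^{\ell-i}\lambda_i=\sum_{i=1}^\ell(-1)^{\ell-i}k_i-\Big\lfloor\frac\ell2\Big\rfloor .
\end{equation}

\begin{definition}\label{def:nondeg}
The sequence $\{\varphi_n\}_{n=0}^\infty$ is \emph{non-degenerate} if $W_K$ and $W_L$ have no common zero in $(a,b)$ whenever $L$ is obtained from $K$ by inserting one index. It is \emph{semi-degenerate} if such common zeros occur only at $x=0$.
\end{definition}

The definitions in \cite{GG} impose a second condition as well, which we shall not need.

\begin{thm}[Main theorem, {\cite[Theorem 1.3]{GG}}]\label{thm:main}
If $\{\varphi_n\}_{n=0}^\infty$ is non-degenerate, then for every $K$ the Wronskian $W_K$ has exactly $N_K$ zeros in $(a,b)$, and all of them are simple.
\end{thm}

Our aim is a simpler proof of this theorem. The only earlier proof known to us is the one in \cite{GG}, which refines Adler's method. It sorts the critical points and poles of an auxiliary function into four types, and proves two lemmas on what can happen between points of given types. It then counts intervals of the various kinds for two and for three eigenfunctions, and carries the count over to the general case.

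We keep from \cite{GG} the two Wronskian identities \eqref{eq:two} and the plan of proving the recursion \eqref{eq:rec}. The classification and the counting of intervals are replaced by one formula, \eqref{eq:squares}, which gives both the recursion and the simplicity of the zeros. This formula is Picone's classical identity \cite{Picone} for the Darboux transformed eigenfunctions, with denominators cleared so that it holds across the singularities. We also build $K$ from its largest index downwards. In that order the boundary behaviour of the transformed functions, which is taken for granted in \cite{GG}, can be proved in a few lines without any asymptotic information on $V$.

The method also shows what happens without non-degeneracy. For $d\in\mathbb Z$ let $T_d=d(d+1)/2$, and give this triangular number the weight $\nu(T_d)=|\lceil d/2\rceil|$, which is consistent with $T_d=T_{-1-d}$. Thus $0,1,3,6,10,\dots$ have weights $0,1,1,2,2,\dots$. We write $\ord_xf$ for the order of vanishing of $f$ at $x$.

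\begin{thm}\label{thm:general}
Whether or not $\{\varphi_n\}_{n=0}^\infty$ is non-degenerate, the multiplicity of each zero of $W_K$ in $(a,b)$ is a triangular number, and
\begin{equation}\label{eq:general}
\sum_{x\in(a,b)}\nu(\ord_xW_K)=N_K .
\end{equation}
\end{thm}

\begin{remark}
Triangular multiplicities are well known in the theory of Darboux transformations \cite{DG}. The weight $\nu$ occurs in the work of Grinevich and Novikov \cite{GN} on indefinite metrics for potentials with real poles. Note that $N_K=0$ exactly when each nonzero part of $\lambda$ occurs an even number of times, so Theorem \ref{thm:general} contains Theorem \ref{thm:Adler}.
\end{remark}

The second theorem of Garc\'ia-Ferrero and G\'omez-Ullate follows. Let $d_K$ be the number of odd entries of $K$ minus the number of even entries.

\begin{cor}[{\cite[Theorem 1.4]{GG}}]\label{cor:symm}
Suppose that the problem \eqref{eq:H} is invariant under $x\mapsto-x$. Then $\ord_0W_K=T_{d_K}$. If $\{\varphi_n\}_{n=0}^\infty$ is semi-degenerate, the other zeros of $W_K$ are simple, and $\frac12\big(N_K-|\lceil d_K/2\rceil|\big)$ of them lie on each side of the origin.
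\end{cor}

\begin{cor}\label{cor:OP}
Theorem \ref{thm:general} holds, on the open interval of orthogonality, for Wronskians of the Hermite polynomials, of the Laguerre polynomials $L_n^{(\alpha)}$ and of the Jacobi polynomials $P_n^{(\alpha,\beta)}$, for all $\alpha,\beta>-1$.
\end{cor}

\section{Zeros of Wronskians of eigenfunctions}

We first prove Theorem \ref{thm:main}. Write $j<k<K$ if $j<k$ and $k$ is smaller than every entry of $K$, and write $jK$, $jkK$ for the sequences obtained by placing these indices in front of $K$. The only algebraic tool is Jacobi's identity
\begin{equation}\label{eq:Jacobi}
\Wr[W_{jK},W_{kK}]=W_{jkK}\,W_K ,
\end{equation}
valid for Wronskians of arbitrary smooth functions. It is the Desnanot--Jacobi identity for the first two columns and last two rows of the determinant $W_{jkK}$.

Given $K$, define for $j<K$ and for $j<k<K$
\[
u_j=\frac{W_{jK}}{W_K},\qquad w_{jk}=\frac{W_{jkK}}{W_K},\qquad \delta_{jk}=E_k-E_j>0 .
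\]
Since $\Wr[f/h,g/h]=\Wr[f,g]/h^2$, identity \eqref{eq:Jacobi} says that $w_{jk}=\Wr[u_j,u_k]$.

\begin{lem}\label{lem:basic}
Every $W_K$ has finitely many zeros, and for all $j<k<K$:
\begin{enumerate}
\item[i)] $w_{jk}'=-\delta_{jk}u_ju_k$ wherever $W_K\neq0$;
\item[ii)] $w_{jk}$ tends to $0$ at $a$ and at $b$;
\item[iii)] $u_ju_kw_{jk}$ is negative near $a$ and positive near $b$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction on the length of $K$ that $W_K$ and all $W_{jK}$ have finitely many zeros and that i) and ii) hold, obtaining iii) along the way. For $K=\emptyset$ these statements follow from (S1), the differential equation and (S2). Assume them for $K$, and fix $k<K$.

Let $j<k$. By i), there is a finite set outside which $w_{jk}'$ exists and is nonzero. Hence $W_{jkK}$ has finitely many zeros, by Rolle's theorem. Moreover, $w_{jk}$ tends to $0$ monotonically at each endpoint, so $w_{jk}w_{jk}'$ is positive near $a$ and negative near $b$. This is iii). The quotient $r_j=u_j/u_k$ satisfies
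\[
r_j'=-\frac{w_{jk}}{u_k^2},\qquad (r_j^2)'=-\frac{2u_ju_kw_{jk}}{u_k^4}.
\]
By iii), $r_j^2$ decreases as $x$ approaches either endpoint, so $r_j$ is bounded there.

Now mark with a tilde the functions belonging to the sequence $kK$. We have $\tilde u_j=w_{jk}/u_k$, so for $i<j<k$ statement i) gives
\[
\tilde w_{ij}=\Wr[\tilde u_i,\tilde u_j]=\frac{\Wr[w_{ik},w_{jk}]}{u_k^2}=\delta_{ik}\,r_i\,w_{jk}-\delta_{jk}\,r_j\,w_{ik}.
\]
As $r_i$ and $r_j$ are bounded near the endpoints, ii) holds for $kK$. When we differentiate the right hand side, the terms containing $w_{jk}'$ and $w_{ik}'$ cancel by i), leaving
\[
\tilde w_{ij}'=-(\delta_{ik}-\delta_{jk})\frac{w_{ik}w_{jk}}{u_k^2}=-\delta_{ij}\,\tilde u_i\tilde u_j .
\]
This holds outside a finite set, and hence by continuity wherever $W_{kK}\ne0$. So i) holds for $kK$.
\end{proof}

From now on, for $j<k<K$, we abbreviate
\[
A=W_{jK},\qquad B=W_{kK},\qquad C=W_{jkK},\qquad D=W_K,\qquad R=\frac{BD}{AC}.
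\]
Identity \eqref{eq:Jacobi} and Lemma \ref{lem:basic}\,i), extended by continuity, read
\begin{equation}\label{eq:two}
\Wr[A,B]=CD,\qquad \Wr[C,D]=\delta_{jk}AB .
\end{equation}
By the product rule $\Wr[AC,BD]=CD\,\Wr[A,B]+AB\,\Wr[C,D]$. Therefore, on all of $(a,b)$,
\begin{equation}\label{eq:squares}
\Wr[AC,BD]=(CD)^2+\delta_{jk}(AB)^2 .
\end{equation}

\begin{prop}\label{prop:alternate}
If every zero of $ABCD$ is a zero or a pole of $R$, then $R$ has exactly one more zero than it has poles in $(a,b)$, both counted without multiplicity.
\end{prop}

\begin{proof}
The zeros of $ABCD$ cut $(a,b)$ into finitely many intervals. On each of them $R$ has constant sign, and it is strictly increasing by \eqref{eq:squares}. It therefore cannot run from a zero to a zero, or from a pole to a pole, so zeros and poles alternate. The sign of $R$ is that of $ABCD=D^4u_ju_kw_{jk}$. By Lemma \ref{lem:basic}\,iii), $R$ is negative on the first interval and positive on the last. So there is at least one cut point and, since $R$ increases, the first and last cut points are zeros.
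\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n(f)$ be the number of zeros of $f$ in $(a,b)$. For sequences of length $0$ or $1$ the theorem is trivial or is (S1). Any longer sequence has the form $jkK$ with $j<k<K$.

By non-degeneracy $AB$ and $CD$ have no common zero, so \eqref{eq:squares} is positive everywhere. Hence $AC$ and $BD$ have only simple zeros, and none in common. In particular the zeros of $C=W_{jkK}$ are simple, and $R$ has $n(B)+n(D)$ zeros and $n(A)+n(C)$ poles. Proposition \ref{prop:alternate} gives
\begin{equation}\label{eq:rec}
n(W_{jkK})-n(W_K)=n(W_{kK})-n(W_{jK})-1 .
\end{equation}
The numbers \eqref{eq:N} obey the same recursion: if $K$ has length $\ell$, then
\[
N_{jkK}-N_K=(-1)^\ell(k-j)-1=N_{kK}-N_{jK}-1 .
\]
The theorem follows by induction on the length.
\end{proof}

\subsection{Degenerate sequences}

Lemma \ref{lem:basic} and Proposition \ref{prop:alternate} did not use non-degeneracy. To prove Theorem \ref{thm:general} it remains to find the order of $R$ at points where several of $A,B,C,D$ vanish. Call $T_{d-1}$ and $T_{d+1}$ the \emph{neighbours} of $T_d$. They are distinct, their sum is $2T_d+1$, and only $0$ is its own neighbour.

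\begin{lem}\label{lem:orders}
Fix $x\in(a,b)$. For $j<K$, the orders of $W_K$ and $W_{jK}$ at $x$ are neighbouring triangular numbers. If $j<k<K$ and $ABCD$ vanishes at $x$, then for some $d\ge0$ one of the pairs $\{A,B\}$, $\{C,D\}$ has orders $T_d,T_d$, and the other has orders $T_{d-1},T_{d+1}$ in some order.
\end{lem}

\begin{proof}
If smooth functions $f,g$ have finite orders $p,q$ at $x$, then $\Wr[f,g]$ has order $p+q-1$ when $p\ne q$, and order at least $p+q$ when $p=q$.

The first assertion holds for $K=\emptyset$ by (S1). Assume it for $K$, let $j<k<K$, and let $m_A,m_B,m_C,m_D$ be the four orders. Then $m_A$ and $m_B$ are neighbours of $m_D$, and $m_C$ is finite by the second identity in \eqref{eq:two}. There are three possibilities.
\begin{enumerate}
\item[i)] $m_A\neq m_B$. Write $m_D=T_d$, so that $\{m_A,m_B\}=\{T_{d-1},T_{d+1}\}$. The first identity gives $m_C=m_A+m_B-1-m_D=T_d$.
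\item[ii)] $m_A=m_B=T_d$ and $m_C\ne m_D$. The second identity gives $m_C+m_D=2T_d+1$, so $\{m_C,m_D\}=\{T_{d-1},T_{d+1}\}$.
\item[iii)] $m_A=m_B$ and $m_C=m_D$. The two identities give $m_D\geq m_A\geq m_D$. So $m_D$ is its own neighbour, and all four orders are $0$.
\end{enumerate}
This proves the second assertion. In each case $m_C$ is a neighbour of $m_B$, which is the first assertion for $kK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The multiplicities are triangular by Lemma \ref{lem:orders}. At a zero of $ABCD$, the same lemma shows that $R$ has order $\pm(T_{d+1}-T_{d-1})=\pm(2d+1)$ and that, with the same sign,
\[
\nu(m_B)+\nu(m_D)-\nu(m_A)-\nu(m_C)=\pm\big(\nu(T_{d+1})-\nu(T_{d-1})\big)=\pm1 .
\]
By Proposition \ref{prop:alternate}, these numbers add up to $1$ over all zeros of $ABCD$. So the left hand side of \eqref{eq:general} satisfies the recursion \eqref{eq:rec}. It equals $N_K$ for sequences of length $0$ and $1$, and hence for all sequences.
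\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symm}]
The function $\varphi_n$ has parity $(-1)^n$, so $\ord_0W_K=T_{d_K}$ for lengths $0$ and $1$. Each $W_K$ is even or odd, so $ABCD=AB\,\Wr[A,B]$ is odd and vanishes at $0$. We apply Lemma \ref{lem:orders} there and use induction. If $j$ and $k$ have opposite parity, then $m_A\ne m_B$, and so $m_C=m_D=T_{d_K}$. Otherwise $m_A=m_B=T_{d_K\pm1}$ and $m_D=T_{d_K}$, and so $m_C=T_{d_K\pm2}$. In both cases $m_C=T_{d_{jkK}}$.

Under semi-degeneracy, a zero $x\ne0$ of $W_{jK}$ is not a zero of $W_K$. Its multiplicity is thus a neighbour of $0$, so it is simple. These zeros come in pairs $\pm x$, and \eqref{eq:general} gives their number.
\end{proof}

\section{Zeros of Wronskians of Hermite, Laguerre and Jacobi polynomials}

The proof of Theorem \ref{thm:general} used only the equations $-\varphi_n''+V\varphi_n=E_n\varphi_n$, with $V$ smooth and $E_n$ increasing, together with (S1) and (S2). We check these for the classical families by the usual change of variables, as in \cite[\S3]{GG}.

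\begin{proof}[Proof of Corollary \ref{cor:OP}]
For each family $\{P_n\}_{n=0}^\infty$, the functions $\varphi_n(x)=\mu(x)P_n(z(x))$ satisfy such equations, with the following data.
\[
\begin{array}{l|c|c|c|c}
 & (a,b) & z(x) & \mu(x) & E_n-E_0\\ \hline
\text{Hermite} & (-\infty,\infty) & x & e^{-x^2/2} & 2n\\
\text{Laguerre} & (0,\infty) & x^2 & x^{\alpha+1/2}e^{-x^2/2} & 4n\\
\text{Jacobi} & (0,\pi/2) & \cos2x & (\sin x)^{\alpha+1/2}(\cos x)^{\beta+1/2} & 4n(n+\alpha+\beta+1)
\end{array}
\]
Property (S1) holds because $P_n$ has $n$ simple zeros in the interval of orthogonality. Row operations give
\[
W_K(x)=\mu(x)^\ell\,z'(x)^{\ell(\ell-1)/2}\,\Wr[P_{k_1},\dots,P_{k_\ell}]\big(z(x)\big).
\]
For $\alpha,\beta>-1$, the product of $\mu^2z'$ with any polynomial in $z$ tends to $0$ at both endpoints, so the case $\ell=2$ gives (S2). Finally, $\mu$ and $z'$ do not vanish in $(a,b)$. The zeros of $W_K$ therefore correspond, with their multiplicities, to those of $\Wr[P_{k_1},\dots,P_{k_\ell}]$ in the interval of orthogonality.
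\end{proof}

\begin{thebibliography}{9}

\bibitem{Adler} V. E. Adler, \emph{A modification of Crum's method}, Theoret. and Math. Phys. \textbf{101} (1994), 1381--1386.

\bibitem{Crum} M. M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{GG} M. \'A. Garc\'ia-Ferrero and D. G\'omez-Ullate, \emph{Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schr\"odinger's equation}, Lett. Math. Phys. \textbf{105} (2015), 551--573; arXiv:1408.0883.

\bibitem{GST} F. Gesztesy, B. Simon and G. Teschl, \emph{Zeros of the Wronskian and renormalized oscillation theory}, Amer. J. Math. \textbf{118} (1996), 571--594.

\bibitem{GN} P. G. Grinevich and S. P. Novikov, \emph{Singular soliton operators and indefinite metrics}, arXiv:1103.2505.

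\bibitem{KS} S. Karlin and G. Szeg\H{o}, \emph{On certain determinants whose elements are orthogonal polynomials}, J. Analyse Math. \textbf{8} (1960/61), 1--157.

\bibitem{Krein} M. G. Krein, \emph{On a continual analogue of a Christoffel formula from the theory of orthogonal polynomials}, Dokl. Akad. Nauk SSSR \textbf{113} (1957), 970--973.

\bibitem{Picone} M. Picone, \emph{Sui valori eccezionali di un parametro da cui dipende un'equazione differenziale lineare ordinaria del second'ordine}, Ann. Scuola Norm. Sup. Pisa \textbf{11} (1910).

\end{thebibliography}

\end{document}
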